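\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,24.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\R}{\check R}
\newcommand{\m}{\mathsf m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\ep}{\varepsilon}

\title{\bf Markovian boundary matrices for the higher spin\\ $U_q(\widehat{sl_n})$ vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reflection equation for the stochastic $R$-matrix of symmetric tensor representations of $U_q(\widehat{sl_n})$. First we classify its Markovian solutions in the fundamental representation for all $n$. They form the two-parameter family of Crampe, Finn, Ragoucy and Vanicat and two further one-parameter families. Each of them extends uniquely to arbitrary spin. We describe the extension by a first order $q$-difference equation and solve this equation. This gives explicit matrix elements of all these $K$-matrices for any rank and any spin. For $n=2$ the formula is a double sum, and for general $n$ it is a matrix product of such sums. For Baxterized solutions we also prove the reflection equation with two complex weights, in an open domain of parameters.
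\end{abstract}

\section{Introduction}

Stochastic vertex models are a common source of solvable particle systems in the KPZ class, on the line \cite{BW} and on the half-line \cite{BBCW}. The higher spin model with several species of particles is built from the stochastic $R$-matrix of $U_q(\widehat{sl_n})$ \cite{KMMO,BM}. Its integrable boundaries are described by solutions of the reflection equation \cite{Cher,Skl}. Fusion \cite{MN} produces a solution of weight $J$ from one of weight $1$, but only as a product of $J(J+1)/2$ matrices of size $n^J$.

For $n=2$, Mangazeev and Lu \cite{ML} started from the general $2\times2$ solution \cite{dVGR} and expressed the $K$-matrix of any weight as a double sum. They asked for a generalization to higher rank, and expected the reflection equation to fail when both weights are complex. Kolyaskin and Mangazeev \cite{KM} then found triangular solutions for all $n$ and $J$. Special boundaries for the $q$-Hahn process, the multispecies harmonic process and the half-line multispecies ASEP were constructed in \cite{Fr,CFG,BT}. Gavrilova and Korotkikh \cite{GK} recently treated $n=2$ with generic spins, with the $K$-matrix regarded as a pairing. The matrix product solution of \cite{KOY} concerns a different equation, which involves dual representations. To our knowledge, the non-triangular $K$-matrices of the stochastic model have not been computed for general $n$ and $J$.

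The list of boundaries was also open for $J=1$. The case $n=3$ was studied in \cite{CMRV}, and a two-parameter family for all $n$ was found in \cite{CFRV}. The classification in \cite{RV} concerns the standard $R$-matrix. It does not apply here, since the stochastic twist changes the set of solutions.

In this paper we solve both problems. We find all Markovian $K$-matrices of weight $1$ for every $n$, show that each has a unique extension to every weight $J$, and compute the matrix elements of this extension. The main formula is \eqref{main}; the formula of \cite{ML} corresponds to $n=2$. We also construct operator solutions of the reflection equation with two complex weights in every rank.

The plan is the following. Section 2 recalls fusion and proves uniqueness. Section 3 contains the classification. In Section 4 we derive the difference equation, and in Section 5 we solve it for the two-parameter family. The remaining families and positivity are treated in Section 6, and complex weights in Section 7. The Conclusion lists what remains open. The appendices contain the $q$-series identities which we use and a few examples.

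\section{Reflection equation and fusion}

Let $q\ne0$ not be a root of unity, and put $p=q^{-1}$. The symbol $[\mathcal S]$ equals $1$ if the statement $\mathcal S$ is true and $0$ otherwise. Our $q$ and spectral parameters are the squares of those in \cite{ML,KM}. Let $V=\mathbb C^n$ have the basis $e_c$ labelled by colours $c=1,\dots,n$, and define
\begin{equation}\label{R}
\m(e_c\otimes e_d)=q^{[c<d]}(e_d\otimes e_c-e_c\otimes e_d),\qquad
\R(\zeta)=1+\frac{1-\zeta}{1-q\zeta}\,\m .
\end{equation}
This matrix satisfies the braided Yang--Baxter equation. The reflection equation is
\begin{equation}\label{RE}
\R(x/y)K(x)\R(xy)K(y)=K(y)\R(xy)K(x)\R(x/y).
\end{equation}
Here and below boundary matrices act in the first tensor factor. We take $K(x)$ meromorphic near the positive real axis. We call it \emph{stochastic} if its columns sum to $1$. We call it \emph{Markovian} if, in addition, its entries are nonnegative on some open interval of positive $x$.

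The representation of weight $J$ is the space $P_J$ of homogeneous polynomials of degree $J$ in commuting variables $z_1,\dots,z_n$, with the basis $z^l=\prod_c z_c^{l_c}$. Let $\Pi:V^{\otimes J}\to P_J$ send $e_{c_1}\otimes\dots\otimes e_{c_J}$ to $z_{c_1}\cdots z_{c_J}$. Let $\iota z^l$ be the sum of all words of content $l$ with weights proportional to $q^{\#\{i<k\,:\,c_i>c_k\}}$, normalized by $\Pi\iota=1$. Then $\Pi\m_i=0$ and $\operatorname{im}\iota=\bigcap_i\ker\m_i$, where $\m_i$ acts in the factors $i,i+1$.

Attach a rapidity $x_i$ to the $i$-th factor. To the exchange of $x_i$ and $x_{i+1}$ we assign $\R_i(x_i/x_{i+1})$, and to the reflection $1/x\to x$ of the first rapidity we assign $K(x)$. By the Yang--Baxter equation and \eqref{RE}, the operator assigned to a signed permutation does not depend on its reduced word. Consider the string
\begin{equation}\label{uw}
\langle x\rangle_J=(u,qu,\dots,w),\qquad u=xq^{(1-J)/2},\quad w=xq^{(J-1)/2}.
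\end{equation}
The reversal $(w,\dots,u)\to(u,\dots,w)$ gives the operator $\iota\Pi$. Indeed, it preserves $\Pi$, and it can be written with any of the projectors $\R_i(q)$ onto $\ker\m_i$ as its last factor. The reflection $\langle1/x\rangle_J\to\langle x\rangle_J$ gives
\begin{equation}\label{fus}
\mathbb K(u,\dots,w)=\mathbb K(u,\dots,w/q)\,\R_{J-1}(w^2/q^{J-1})\cdots\R_1(w^2/q)\,K(w).
\end{equation}
The reversal can be moved through this product. Hence $\mathbb K$ preserves $\operatorname{im}\iota$, and we define
\[
K_J(x)=\Pi\,\mathbb K\,\iota,\qquad K_J(x)z^l=\sum_jK_J(x)_j^l\,z^j .
\]
In the same way, the exchange of $\langle x\rangle_I$ and $\langle y\rangle_J$ defines $\R_{IJ}(x/y):P_I\otimes P_J\to P_J\otimes P_I$. Comparing two reduced words, we get
\begin{equation}\label{REIJ}
\R_{IJ}(x/y)K_I(x)\R_{JI}(xy)K_J(y)=K_J(y)\R_{IJ}(xy)K_I(x)\R_{JI}(x/y).
\end{equation}

For an ordered set of colours $\Lambda$ we put
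\begin{equation}\label{W}
|l_\Lambda|=\sum_{c\in\Lambda}l_c,\qquad \delta_\Lambda=|l_\Lambda|-|j_\Lambda|,\qquad
W_\Lambda(j|l)=q^{\sum_{c<d}j_c(l_d-j_d)}\prod_{c\in\Lambda}\qb{l_c}{j_c}{q},
\end{equation}
where $c,d$ run over $\Lambda$. The fused $R$-matrix is known explicitly \cite{KMMO,BM,BW,KM}. It satisfies $\R_{JJ}(1)=1$. If monomials are labelled by the exponents of the colours $2,\dots,n$, the coefficient of $z^j\otimes z^i$ in $\R_{IJ}(\zeta)\,z^{i'}\otimes z^{j'}$ is
\begin{equation}\label{Rfused}
[i+j=i'+j']\sum_{k+k'=i+j}\Phi\Big(k-j\Big|k;\frac{q^{(J-I)/2}}{\zeta},\frac{q^{-(I+J)/2}}{\zeta}\Big)
\Phi\big(k'\big|j';\zeta q^{-(I+J)/2},q^{-J}\big),
\end{equation}
where $\Phi(j|l;\lambda,\mu)=W_{\{2,\dots,n\}}(j|l)\,(\mu/\lambda)^{|j|}(\lambda;q)_{|j|}(\mu/\lambda;q)_{|l|-|j|}/(\mu;q)_{|l|}$. We need \eqref{Rfused} only in Section 7.

\begin{lemma}\label{inj}
For generic $\zeta$ the linear map $A\otimes B\mapsto(A\otimes1)\R_{JJ}(\zeta)(B\otimes1)$ is injective.
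\end{lemma}
\begin{proof}
Write $\R_{JJ}=\mathcal PR$, where $\mathcal P$ is the permutation. After removing $\mathcal P$ and transposing in the first factor, the image becomes $(B^t\otimes A)R^{t_1}$. So it is enough to invert $R^{t_1}$ at $\zeta=0$. At a crossing $\R(0)$ the colour of the line moving to the right cannot decrease. Thus $R(0)$ is the diagonal matrix with entries $q^{\sum_{c<d}l_cl'_d}$ plus terms which raise $\sum_c c\,l_c$ in the first factor and lower it in the second. Hence $R(0)^{t_1}$ is triangular with nonzero diagonal.
\end{proof}

Setting $y=1/x$ in \eqref{RE} and applying the lemma, we see that $K(x)K(1/x)$ is a scalar. For a stochastic solution this gives
\begin{equation}\label{unit}
K(x)K(1/x)=1 .
\end{equation}

\begin{proposition}\label{uniq}
Let $K_1=K$ be a stochastic solution of \eqref{RE}. Any matrix $\widetilde K_J$ solving \eqref{REIJ} with $I=1$ equals $K_J$ up to a scalar function.
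\end{proposition}
\begin{proof}
The argument with reduced words remains valid when one line has weight $J$ and is reflected by $\widetilde K_J$. So \eqref{REIJ} holds for the pair $K_I,\widetilde K_J$ with any $I$. For $I=J$ and $y=x$ it reads $K_J\R_{JJ}(x^2)\widetilde K_J=\widetilde K_J\R_{JJ}(x^2)K_J$. By Lemma \ref{inj}, $K_J\otimes\widetilde K_J=\widetilde K_J\otimes K_J$, and $K_J\neq0$ since it is stochastic.
\end{proof}

Finally, reversing the order of colours turns $\R(\zeta)$ into $\R(1/\zeta)$ with $q$ replaced by $1/q$. We call $K(1/x)$ with reversed colours the \emph{mirror image} of $K(x)$. It solves \eqref{RE} for $1/q$, and this operation commutes with fusion.

\section{Markovian solutions for $J=1$}

For $c\ne d$ we draw an arrow $d\to c$ of weight $K_{cd}$ if this entry is not identically zero. A stochastic matrix is determined by its arrows. A colour with no outgoing arrows is a \emph{sink}. A set of colours is \emph{closed} if no arrow leaves it; a solution restricts to any closed set. Put
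\begin{equation}\label{h}
h(x)=\frac{1-x^2}{(1+ax)(1-bx)} .
\end{equation}
We define three types of matrices. In each of them the colours are divided into consecutive intervals, and an arrow from a set means an arrow from each of its elements.

\medskip\noindent\textbf{Type 1.} The colours are $O_-<s_1<\dots<s_N<M<f_N<\dots<f_1<O_+$, where $N\ge1$ and the sets $O_\pm,M$ may be empty. With $\ep\in\{0,1\}$, the weights are
\begin{equation}\label{type1}
\begin{array}{llll}
s_\nu\to f_\nu:\ h,\qquad& O_-\to s_1:\ axh,\qquad& M\to s_N:\ \ep abh,\qquad& O_+\to s_1:\ abh,\\[2pt]
f_\nu\to s_\nu:\ abh,& O_-\to f_1:\ h,& M\to f_N:\ \ep h,& O_+\to f_1:\ bh/x .
\end{array}
\end{equation}

\noindent\textbf{Type 2} ($a=0$). The colours are $O_-<S<O_+$ with $S\neq\emptyset$. A map $\varphi:O_-\cup O_+\to S$ is given which is nonincreasing when $O_+$ is listed before $O_-$. The arrow $c\to\varphi(c)$ has weight $h$ for $c\in O_-$ and $bh/x$ for $c\in O_+$.

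\medskip\noindent\textbf{Type 3} ($b=0$). The colours are $O_-<U<S$, with all three sets nonempty. A nonincreasing map $\varphi:U\to S$ is given, and $s=\min U$. The arrows $c\to\varphi(c)$, $c\in U$, and $O_-\to\varphi(s)$ have weight $h$. The arrows $O_-\to s$ have weight $axh$.

\begin{theorem}\label{class}
The matrices of types 1, 2, 3 solve \eqref{RE} for all $q$ and all complex values of their parameters. Every Markovian solution of \eqref{RE} is one of them or the mirror image of one of them.
\end{theorem}

Type 1 is the family proved to solve \eqref{RE} in \cite[Sections 3 and 4]{CFRV}. In terms of the rates $\alpha,\gamma$ used there, $a=\gamma/\alpha$ and $b=(\alpha+\gamma+q-1)/(\alpha+\gamma)$. Thus that family contains all Markovian solutions with two parameters, but not all Markovian solutions. The simplest one outside it has $n=4$ and the two arrows $1\to2$, $4\to3$.

\begin{proof}
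Equation \eqref{RE} applied to $e_i\otimes e_k$ involves only the smallest closed set containing $i$ and $k$. We check that for types 2 and 3 this set carries a known solution. Take type 2. If $i,k\in O_-\cup S$, or $i\in O_-$ and $k\in O_+$, we get a restriction of type 1 with $a=0$, in which the sinks are the colours $f_\nu$. The case $i,k\in S\cup O_+$ is a mirror image of this, with $b$ replaced by $1/b$ (for $b=0$ it is trivial). Take type 3. If $i,k\in U\cup S$ we get type 2. If $i\in O_-$ we get a restriction of type 1 with $b=0$, $s_1=s$, $f_1=\varphi(s)$. This proves the first claim.

Now let $K$ be Markovian. We write $\propto$ for equality up to a nonzero constant. Up to a scalar factor, $\R(\zeta)$ acts as
\[
e_c\otimes e_d\mapsto q^{[c\le d]}e_d\otimes e_c+(q-1)\frac{\zeta^{[c>d]}}{\zeta-1}\,e_c\otimes e_d .
\]

\emph{Step 1. Ratios of weights.} Let $k\notin\{c,d\}$ and $i\ne d$. The matrix element of \eqref{RE} from $e_i\otimes e_k$ to $e_c\otimes e_d$ is
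\begin{equation}\label{three}
\big(\chi(c)-\chi(i)\big)\Big(\frac xy-1\Big)K_{dk}(x)K_{ci}(y)
+\Big(\frac xy\Big)^{[c>d]}K_{ck}(x)K_{di}(y)-\Big(\frac xy\Big)^{[i>k]}K_{di}(x)K_{ck}(y)=0 .
\end{equation}
Here $\chi(e)=[d\le e]+[e\le k]-[d\le k]$ is the indicator of the closed arc from $d$ to $k$ in the cyclic order of colours. If $k\to c$ and $i\to d$ are arrows and the first term vanishes, then
\begin{equation}\label{ratio}
K_{ck}/K_{di}\propto x^{[i>k]-[c>d]} .
\end{equation}
We draw three consequences.

(i) There are functions $\omega_d$ such that $K_{dk}\propto x^{-[k>d]}\omega_d$ for every arrow $k\to d$. To see this, take $c=d$ and label two sources $i,k$ so that $\chi(i)=1$.

(ii) Call two distinct colours \emph{linked} if they are targets of one colour, or are the last two colours of a path through three distinct colours. If $c<d$ are linked, then $\omega_c\propto x\,\omega_d$. For a common source take $i=k$ and label the targets so that $\chi(c)=1$. For a path take $i=c$. In particular, no three colours are pairwise linked.

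(iii) Let $k\to c$ and $i\to d$ involve four distinct colours, and let at least one of $k\to d$, $i\to c$ be absent. Then \eqref{ratio} holds. Moreover, \eqref{three} with $c$ and $d$ interchanged shows that $i$ and $d$ lie on the same arc between $c$ and $k$, so the two arrows do not cross.

\emph{Step 2. The graph.} By (ii), every colour has at most two targets. Suppose $k\to c\to d$ with $d\ne k$. There is no second path $k\to c'\to d$, since $c,c',d$ would be pairwise linked. So the entry $(d,k)$ of \eqref{unit} forces $k\to d$. Hence a colour with one target either points to a sink, and we call it \emph{simple}, or belongs to a closed \emph{pair} $s\rightleftarrows f$.

Let $k$ have two targets $c,d$. We call it \emph{double} and claim that $\{c,d\}$ is closed. Otherwise, say, $c\to k$, and then $c\to d$. Both $k$ and $c$ are linked to $d$, so they are not linked to each other. It follows that $d$ is a sink. By (i) and (ii), $K_{kc}/K_{ck}$ is proportional to an odd power of $x$. But the submatrix on $\{k,c\}$ satisfies \eqref{unit}, so this ratio is invariant under $x\to1/x$. This contradiction proves the claim.

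\emph{Step 3. Blocks.} A \emph{block} is a closed set $\{s<f\}$ containing an arrow. On a block,
\begin{equation}\label{block}
K=1+\mathfrak h(x)\begin{pmatrix}-\alpha&\gamma\\ \alpha&-\gamma\end{pmatrix},\qquad
\mathfrak h(x)=\frac{1-x^2}{\alpha+\beta x-\gamma x^2}
\end{equation}
with constants $\alpha,\beta,\gamma$, as in \cite{dVGR}. Indeed, by mirror symmetry we may assume $s\to f$. The element of \eqref{RE} from $e_s\otimes e_s$ to $e_s\otimes e_f$ is
\[
y(xy-1)K_{ss}(x)K_{fs}(y)+x(1-y^2)K_{fs}(x)K_{ss}(y)+xy(x-y)K_{ff}(x)K_{fs}(y)=0 .
\]
It gives $(1-y^2)K_{ss}(y)/K_{fs}(y)=y(\beta+ty)$, where $t=(K_{ff}-K_{ss})/K_{fs}$ must be constant. With the column sums this is \eqref{block} with $\alpha=1$, $\gamma=1-t$. We always scale $\alpha,\beta,\gamma$ so that $\mathfrak h>0$ at a generic point of the interval of positivity. Then $\alpha,\gamma\ge0$ and $\beta$ is real.

Let a double colour $k$ point to a block. By (i) and (ii), $K_{sk}=\lambda x^{[k<s]}\mathfrak h$ and $K_{fk}=\mu x^{-[k>f]}\mathfrak h$, where $\lambda,\mu>0$. Substituting into the entries $(s,k)$ and $(f,k)$ of \eqref{unit}, and using $1/\mathfrak h(x)+1/\mathfrak h(1/x)=\alpha+\gamma$, we obtain
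\begin{equation}\label{double}
\begin{array}{lll}
k<s:&\mu=\alpha,&\lambda^2-\beta\lambda-\alpha\gamma=0;\\
s<k<f:\quad&\mu=\alpha,\quad&\lambda=\gamma;\\
k>f:&\lambda=\gamma,&\mu^2+\beta\mu-\alpha\gamma=0 .
\end{array}
\end{equation}

\emph{Step 4. Sinks.} Let $k$ be a sink and $i\to d$ an arrow with $d\ne k$. The element of \eqref{RE} from $e_i\otimes e_k$ to $e_k\otimes e_d$ is
\begin{equation}\label{sink}
\frac{(x/y)^{[k>d]}K_{di}(y)-(x/y)^{[i>k]}K_{di}(x)}{x/y-1}+\sum_e\frac{(xy)^{[e>k]}K_{de}(x)K_{ei}(y)}{xy-1}=0 .
\end{equation}

(iv) Every double colour points to a block. Suppose instead that $i$ points to two sinks $s<f$. By \eqref{unit}, $K_{si}/K_{fi}$ is invariant under $x\to1/x$. By (i) and (ii) it is then constant, and $s<i<f$. Divide \eqref{sink} for $(k,d)=(s,f)$ by $K_{fi}/K_{si}$ and subtract \eqref{sink} for $(k,d)=(f,s)$. The result is $K_{ii}=1$, that is $K_{si}+K_{fi}=0$. This contradicts positivity.

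(v) If a sink lies above a block, then $\gamma=0$; if it lies below, then $\alpha=0$. In the first case \eqref{sink} reads, with $g=1/\mathfrak h$,
\[
\frac{xg(x)-yg(y)}{x-y}+\frac{g(x)+g(y)-\alpha-\gamma}{xy-1}=0,
\]
and we set $y=0$. The second case is the mirror image.

(vi) A sink $k$ and a double colour $i$ pointing to a pair cannot both lie inside this pair. By mirror symmetry let $s<k<i<f$. By \eqref{double}, $K_{fi}=K_{fs}$. The difference of \eqref{sink} for the arrows $i\to f$ and $s\to f$ is $K_{fs}(x)(K_{ii}(y)-1)=0$, which contradicts positivity.

\emph{Step 5. Solutions containing a pair.} For this pair take $\alpha=1$. Then $\mathfrak h=h$ with $a,b>0$. By (iii), the denominator in \eqref{block} for any other block is proportional to $(1+ax)(1-bx)$ times a power of $x$. Being a polynomial of degree at most $2$, it is proportional to $(1+ax)(1-bx)$. So all blocks are pairs with the same weights. For two pairs, \eqref{ratio} gives $[s'>s]=[f>f']$, so they are nested. By (v), all sinks lie inside the innermost pair.

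Let a double colour $k$ point to $\{s,f\}$. The positive solutions of \eqref{double} are the weights \eqref{type1}. Let $\{s',f'\}$ be another pair. Comparing $k\to f$ with $s'\to f'$, and $k\to s$ with $f'\to s'$, we get
\[
-[k>f]=[s'>k]-[f>f'],\qquad [k<s]=[f'>k]-[s>s'] .
\]
If $\{s',f'\}$ surrounds $\{s,f\}$, this forces $s<k<f$. If it lies inside $\{s,f\}$, this excludes $s<k<f$. So $k$ either lies outside the outermost pair and points to it, or lies inside the innermost pair and points to it. Together with (vi), this is type 1.

\emph{Step 6. Solutions without pairs.} Every block now consists of a simple colour $c$ and its sink $\varphi(c)$. By \eqref{block}, the weight of $c\to\varphi(c)$ is
\[
\frac{1-x^2}{1-b_cx}\quad\text{if }c<\varphi(c)\ \text{(an up colour)},\qquad
\frac{1-x^2}{x(b'_c-x)}\quad\text{if }c>\varphi(c)\ \text{(a down colour)} .
\]
By (v), up colours lie below all sinks and down colours lie above them. Compare these weights using (i) and (iii). For up colours $k<i$ their ratio is a power of $x$ only if it equals $1$. Hence $b_k=b_i=:b$ and $\varphi(k)\ge\varphi(i)$. The mirror statement holds for down colours. For an up colour $k$ and a down colour $i$, the ratio $x(b_i'-x)/(1-bx)$ must be proportional to $x^{[\varphi(k)\le\varphi(i)]}$. Hence $\varphi(k)\le\varphi(i)$ and $bb'_i=1$. If there are no double colours, we obtain type 2 or its mirror image.

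Suppose that a double colour $k$ points to a block $\{s,f\}$. By mirror symmetry let $s$ be an up colour, so $\alpha=1$ and $\gamma=0$. Then \eqref{double} gives $k<s$, $\mu=1$ and $\lambda=-b=:a>0$. Let $i\ne s$ be simple. By (iii), $K_{sk}/K_{\varphi(i)i}\propto x^{[i>k]}$. For a down colour this ratio is proportional to $x^2$, so there are no down colours. For an up colour it is proportional to $x$, so $i>k$. Since the arrows do not cross, $i>s$. Thus $s$ is the least simple colour, and we obtain type 3.
\end{proof}

\section{Difference equation for $K$-matrices}

Put $\sigma=\R(0)=1+\m$, so that $(\sigma-1)(\sigma+q)=0$. Let $X$ be an $n\times n$ matrix with
\begin{equation}\label{const}
\sigma X\sigma X=X\sigma X\sigma .
\end{equation}
It is known \cite{IO,KuM} that for any scalar function $\rho$ the Baxterized matrix
\begin{equation}\label{bax}
K(x)=\rho(x)\,\frac{x-X}{1-xX}
\end{equation}
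solves \eqref{RE}. Fusion of such solutions in the affine Hecke algebra was considered in \cite{Is,BR}. We need its action on $P_J$.

Let $\tau_cz^l=q^{l_c}z^l$, and let $\tau_{<c}$ and $\tau_{\le c}$ be the products of $\tau_d$ over $d<c$ and $d\le c$. Define $D_c=z_c^{-1}\tau_{<c}(1-\tau_c)$. For $c<d$ we have
\begin{equation}\label{weyl}
\begin{gathered}
D_cz_d=z_dD_c,\qquad D_dz_c=qz_cD_d,\qquad D_cD_d=qD_dD_c,\\
D_cz_c=z_cD_c+(1-q)\tau_{\le c}=qz_cD_c+(1-q)\tau_{<c}.
\end{gathered}
\end{equation}
Separating the first letter of a word gives $(1-q^J)\,\iota z^l=\sum_ce_c\otimes\iota D_cz^l$. So for any $n\times n$ matrix $A$,
\begin{equation}\label{L}
L[A]:=\sum_{c,d}A_{cd}\,z_cD_d=(1-q^J)\,\Pi A\,\iota .
\end{equation}

\begin{theorem}\label{Qthm}
For the solution \eqref{bax},
\begin{equation}\label{KQ}
K_J(x)=\rho(u)\rho(qu)\cdots\rho(w)\;q^{\binom J2}u^J\,Q_J(1/u)\,Q_J(w)^{-1},
\end{equation}
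where the polynomial $Q_J(v)$ is the unique power series solution of
\begin{equation}\label{Qeq}
Q_J(v/q)=\Big(1-q^{-J}L\Big[\frac{vX}{1-vX}\Big]\Big)Q_J(v),\qquad Q_J(0)=1 .
\end{equation}
\end{theorem}

\begin{proof}
Put $Y_1=X$ and $Y_{i+1}=\sigma_iY_i\sigma_i/q$. We use the standard relations of the affine Hecke algebra. The $Y_i$ commute, and
\[
\sigma_iF=F^{(i)}\sigma_i+(q-1)Y_{i+1}\partial_iF,\qquad \partial_iF=\frac{F-F^{(i)}}{Y_i-Y_{i+1}},
\]
where $F^{(i)}$ is the function $F(Y)$ with $Y_i$ and $Y_{i+1}$ interchanged. Since $\sigma_i\iota=\iota$,
\begin{equation}\label{mF}
\m_iF\iota=(qY_{i+1}-Y_i)(\partial_iF)\,\iota .
\end{equation}
So symmetric functions of $Y$ preserve $\operatorname{im}\iota$, and we define $Q_J$ by $\prod_i(1-vY_i)\,\iota=\iota\,Q_J(v)$.

Let $t_i(v)=(1-vY_i/q)/(1-vY_i)$ and $F_i=(w-q^{i-1}Y_i)/(1-wY_i)$. We have
\[
\partial_iF_i=\frac{w^2-q^{i-1}}{(1-wY_i)(1-wY_{i+1})},
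\]
and \eqref{mF} gives $\R_i(w^2/q^i)F_i\,\iota=t_i(w)F_{i+1}\,\iota$. Taking $\rho=1$, we get
\[
\R_{J-1}(w^2/q^{J-1})\cdots\R_1(w^2/q)K(w)\,\iota=t_1(w)\cdots t_{J-1}(w)\,q^{J-1}\frac{u-Y_J}{1-wY_J}\,\iota .
\]
The function on the right is symmetric in $Y_1,\dots,Y_{J-1}$, so it commutes with $\mathbb K(u,\dots,w/q)$. Induction in \eqref{fus} now gives
\[
\mathbb K\iota=q^{\binom J2}\prod_{i=1}^J\frac{u-Y_i}{1-wY_i}\,\iota,
\]
which is \eqref{KQ}.

Next let $g_i=vY_i/(1-vY_i)$ and $t_i=t_i(v)=1+(1-p)g_i$. By \eqref{mF}, $\sigma_ig_i\iota=q\,t_ig_{i+1}\iota$. Since $\Pi\sigma_i=\Pi$, it follows that $\Pi\,t_1\cdots t_{i-1}g_i\,\iota=p^{i-1}\Pi g_1\iota$. We telescope the product, as for the generating function of one-row Hall--Littlewood polynomials:
\[
\Pi\,t_1\cdots t_J\,\iota=1+(1-p)\sum_{i=1}^Jp^{i-1}\,\Pi g_1\iota=1+(1-q^{-J})\,\Pi g_1\iota .
\]
By \eqref{L} this is \eqref{Qeq}. That equation determines the Taylor coefficients of $Q_J$ recursively, because $q$ is not a root of unity.
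\end{proof}

\section{Construction of the matrix elements}

In this section $K$ is of type 1. We take $a,b$ generic; the final formula is rational in them and extends to all values. We reduce $K_J$ to a polynomial in a single operator and then put this polynomial in normal order. For $n=2$, boundary matrices written as functions of one generator appear in \cite{Ts}. The products of shifted linear forms used below are familiar from \cite{Ros}.

\medskip\noindent\emph{Removing $O_+$.} Put $O=O_+\cup O_-$, ordered so that $O_+$ comes first. Move $O_+$ to the bottom of the order of colours, and mark the objects for the new order by a circle. Let $K^\circ$ be the matrix of type 1 with lower outer set $O$ and empty upper outer set. Let $Z(t)$ multiply $e_c$ by $t$ for $c\in O_+$ and fix the other basis vectors. To a sequence of rapidities attach $G=\bigotimes_kZ\big(q^{1-k}/(bx_k)\big)$.

By \eqref{R} and \eqref{type1}, each exchange or reflection equals $G_{\rm out}(\cdot)^\circ G_{\rm in}^{-1}$, where $(\cdot)^\circ$ is the same move built from $\R^\circ$ or $K^\circ$. Counting inversions gives $\iota z^l=q^{(J-1)|l_{O_+}|}\bigotimes_kZ(q^{2-2k})\,\iota^\circ z^l$. Therefore
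\begin{equation}\label{rot}
K_J(x)_j^l=(b/u)^{|l_{O_+}|}(bw)^{-|j_{O_+}|}\,K_J^\circ(x)_j^l ,
\end{equation}
a form of the cyclic symmetry used in \cite{KM}. Until the final formula we assume $O_+=\emptyset$ and $O=O_-$.

The matrix $K(x)$ has a basis of eigenvectors independent of $x$:
\[
\begin{array}{ll}
ab\,e_{s_\nu}+e_{f_\nu},\ \text{and } e_c\ (c\in M,\ \ep=0)&\text{with eigenvalue }1;\\[2pt]
e_{f_\nu}-e_{s_\nu},\ \text{and } e_c-e_{f_N}\ (c\in M,\ \ep=1)&\text{with eigenvalue }\dfrac{(x+a)(x-b)}{(1+ax)(1-bx)};\\[6pt]
e_c-e_{s_1}\ (c\in O)&\text{with eigenvalue }\dfrac{x(x-b)}{1-bx}.
\end{array}
\]
So it has the form \eqref{bax} with $\rho(x)=(x-b)/(1-bx)$ and $X=K(0)/b$. The three eigenvalues of $X$ are $1/b$, $-a$ and $0$. Relation \eqref{const} is the limit $x\to0$, then $y\to0$, of \eqref{RE}. Put
\begin{equation}\label{xieta}
(\xi,\eta)=(1,ab)\ \text{ if }\ep=0,\qquad(\xi,\eta)=(-ab,-1)\ \text{ if }\ep=1 .
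\end{equation}
On the span of the colours outside $O$ we have $X=(\xi+B)/b$, where
\begin{equation}\label{B}
B=\sum_{\nu=1}^N(e_{f_\nu}-\xi e_{s_\nu})\Big(e^*_{s_\nu}-\eta e^*_{f_\nu}+\ep[\nu=N]\sum_{c\in M}e_c^*\Big),\qquad B^2=-(\xi+\eta)B .
\end{equation}

\medskip\noindent\emph{Separating the outer colours.} Fix the exponents $l_O$, and write $\ell=|l_O|$, $s=s_1$, $D_O=\sum_{c\in O}D_c$. By \eqref{weyl} and \eqref{nc},
\begin{equation}\label{psi}
\psi_i:=\frac{(q;q)_i}{(q;q)_\ell}D_O^{\ell-i}z^{l_O}=\qb{\ell}{i}{q}^{-1}\sum_{|j_O|=i}W_O(j|l)\,z^{j_O},
\qquad D_O\psi_i=(1-q^i)\psi_{i-1}.
\end{equation}
For $0\le r\le\ell$ define $\Gamma_r$ by the first of the following equivalent formulas (see \eqref{inv}):
\begin{equation}\label{Gamma}
\Gamma_r=\sum_{i=0}^r(-1)^{r-i}p^{\binom{r-i}2}\qb rip\psi_i\,z_s^{r-i},\qquad
z^{l_O}=\sum_{r=0}^{\ell}\qb{\ell}{r}{p}\Gamma_r\,z_s^{\ell-r}.
\end{equation}
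Comparing coefficients gives $(D_O+D_s)\Gamma_r=0$.

Let $F$ be a polynomial in the variables outside $O$. A prime will denote operators defined as if the colours in $O$ were absent. From \eqref{weyl},
\[
(D_O+D_s)(\Gamma_rF)=q^r\Gamma_rD_s'F,\qquad D_d(\Gamma_rF)=q^r\Gamma_rD_d'F\quad(d>s).
\]
If $g(0)=0$, then $g(X)e_c=g(X)e_s$ for $c\in O$, and the image of $g(X)$ has no components in $O$. Hence
\begin{equation}\label{sep}
L[g(X)](\Gamma_rF)=q^r\,\Gamma_r\,L'\big[g\big((\xi+B)/b\big)\big]F .
\end{equation}
By \eqref{B}, the operator on the right is a linear combination of $\sL=L'[B]$ and $L'[1]$. The latter equals $1-q^d$ in degree $d$.

\medskip\noindent\emph{Normal ordering.} Put
\begin{equation}\label{Ek}
\lambda_k(d)=-(1-q^k)(\xi+\eta q^{d-k}),\qquad
E_k=\frac1{(q;q)_k}\prod_{i=0}^{k-1}\big(\sL-\lambda_i(d)\big)\quad\text{in degree }d .
\end{equation}
Let $\sL_\nu$ and $E_k^{(\nu)}$ be the same operators for the system formed by the colours from $s=s_\nu$ to $f=f_\nu$ alone. We set $\sL_{N+1}=0$ and $E^{(N+1)}_k=[k=0]$. In this system write $\tau=\tau_s$ and
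\[
\sC(\xi)=z_f-\xi z_s,\qquad \sA(\eta)=D_s+\ep[\nu=N]\sum_{c\in M}D_c-\eta D_f ,
\]
so that $\sL_\nu=\sC(\xi)\sA(\eta)+\tau\sL_{\nu+1}$.

\begin{lemma}\label{normal}
For $1\le\nu\le N$,
\begin{equation}\label{no}
E_k^{(\nu)}=\sum_{k'=0}^k\ \prod_{i=k'}^{k-1}\sC(\xi q^i)\;\tau^{k'}E_{k'}^{(\nu+1)}\,\frac{\sA(\eta q^{-k'})^{k-k'}}{(q;q)_{k-k'}} .
\end{equation}
\end{lemma}
\begin{proof}
Consider polynomials of degree $d$, and of degree $\tilde d$ in the colours strictly between $s$ and $f$. For arbitrary $\xi,\eta$, relations \eqref{weyl} give
\begin{equation}\label{AC}
\sA(\eta)\sC(\xi)=\sC(q\xi)\sA(\eta)-(1-q)(\xi+\eta q^d).
\end{equation}
Iterating, we get in degree $d$
\begin{equation}\label{AC2}
\sA(\eta)^m\sC(\xi)\sA(\eta)=\sC(\xi q^m)\sA(\eta)^{m+1}-(1-q^m)(\xi+\eta q^{d-m})\sA(\eta)^m .
\end{equation}
For $\nu=N$ this proves \eqref{no} by induction on $k$.

Let $\nu<N$. Then $\sL_{\nu+1}$ commutes with $\sA$, $\sC$ and $\tau$, and
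\begin{gather*}
\sA(\eta)\tau=q\tau\sA(\eta/q),\qquad \tau\sC(\xi)=\sC(q\xi)\tau,\\
\sC(\xi)\sA(\eta)=z_fD_s+\xi\eta z_sD_f+(\xi-\eta q^{\tilde d})\tau-\xi+\eta q^d .
\end{gather*}
The last formula implies
\[
\sC(\xi)\sA(\eta)+\lambda_{k'}(\tilde d)\,\tau=\sC(\xi q^{k'})\sA(\eta q^{-k'})+\lambda_{k'}(d).
\]
Put $H_{m,k'}=(q;q)_{k'}\,\tau^{k'}E^{(\nu+1)}_{k'}\sA(\eta q^{-k'})^m$. These relations and \eqref{AC2} yield
\[
H_{m,k'}\big(\sL_\nu-\lambda_{m+k'}(d)\big)=\sC(\xi q^{2k'+m})H_{m+1,k'}+q^mH_{m,k'+1}.
\]
Multiplied by $(q;q)_k$, formula \eqref{no} now follows by induction on $k$ from
\[
\qb{k}{k'}{q}\sC(\xi q^{k+k'})+q^{k+1-k'}\qb{k}{k'-1}{q}\sC(\xi q^{k'-1})=\qb{k+1}{k'}{q}\sC(\xi q^k).
\]
The coefficients of $z_f$ and $z_s$ in this identity are the two $q$-Pascal rules.
\end{proof}

Each term of the iterated formula \eqref{no} first removes $k$ particles. So $E_{d+1}=0$ in degree $d$. The numbers $\lambda_0(d),\dots,\lambda_d(d)$ are distinct for generic $ab$. Therefore $\sL$ is diagonalizable and its eigenvalues are among them.

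We expand the powers of $\sA$ by \eqref{nc} and the products of $\sC$ by \eqref{qbin}. Let $g$ be the number of particles of colour $s$ which $\sA^{k-k'}$ does not remove, and $m$ the number of removed particles of colour $f$. We obtain
\begin{equation}\label{Eel}
(E_k)_j^l=\ep^{\delta_M}W_M(j|l)\sum_{k=k_1\ge\dots\ge k_N\ge k_{N+1}=0}\ \prod_{\nu=1}^NG_\nu(k_\nu,k_{\nu+1}),
\end{equation}
with $0^0=1$ and
\begin{equation}\label{G}
G_\nu(k,k')=\sum_{g\ge0}\qb{l_s}{g}{q}\qb{l_f}{m}{q}\qb{k-k'}{j_s-g}{q}
(-\xi q^{k'})^{j_s-g}(-\eta q^{g+d_\nu-k'})^{m}\,q^{\binom{j_s-g}2+g(k'+\delta)} .
\end{equation}
Here
\[
s=s_\nu,\quad f=f_\nu,\quad \delta=[\nu=N]\,\delta_M,\quad d_\nu=\sum_{s<c<f}j_c,\quad m=k-k'-\delta-l_s+g .
\]
Formula \eqref{Eel} applies when $j_s+j_f=l_s+l_f+\delta$ for every pair. The other elements vanish.

\medskip\noindent\emph{Eigenvalues.} Put $d=J-r$, $\theta_0=\xi/b$ and $\theta_1=-\eta/b$. Let $F$ have degree $d$ and satisfy $\sL F=\lambda_k(d)F$. On the colours outside $O$,
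\[
\frac{vX}{1-vX}=\frac{v\theta_0}{1-v\theta_0}+\frac{vB}{b(1-v\theta_0)(1-v\theta_1)} .
\]
By \eqref{sep}, the first factor on the right of \eqref{Qeq} acts on $\Gamma_rF$ as the scalar
\[
\frac{(1-v\theta_0p^{d-k})(1-v\theta_1p^k)}{(1-v\theta_0)(1-v\theta_1)} .
\]
So $Q_J(v)$ acts as $(v\theta_0;p)_{d-k}(v\theta_1;p)_k$. By \eqref{KQ}, the eigenvalue of $K_J(x)$ is
\begin{equation}\label{Lam}
\Lambda_{r,k}=x^{2J}\frac{(b/u;p)_J}{(bw;p)_J}\,
\frac{(\theta_0/u;p)_{d-k}\,(\theta_1/u;p)_k}{(\theta_0w;p)_{d-k}\,(\theta_1w;p)_k}.
\end{equation}
Put $A=\theta_1q^{d-k}/\theta_0$. The $q$-Saalsch\"utz sum \eqref{saal} gives
\[
\frac{\Lambda_{r,k}}{\Lambda_{r,0}}=x^{2k}\frac{(\theta_1/u,\ p^r/(\theta_0u);p)_k}{(\theta_1w,\ wp^r/\theta_0;p)_k}
=\sum_{i\ge0}\frac{(p^{-k},A,x^2;p)_i}{(p,\ \theta_1w,\ wp^r/\theta_0;p)_i}\,p^i .
\]
On the other hand, $\lambda_k-\lambda_m=(q^k-q^m)(\xi+\eta q^{d-k-m})$. Hence $E_i$ acts on $F$ as $\xi^ip^i(p^{-k},A;p)_i/(p;p)_i$. Since $\sL$ is diagonalizable, for every $F$ of degree $J-r$ we get
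\begin{equation}\label{KE}
K_J(x)(\Gamma_rF)=\Gamma_r\sum_{k=0}^{J-r}\Omega_{r,k}E_kF,\qquad
\Omega_{r,k}=\frac{\Lambda_{r,0}\,(x^2;p)_k}{\xi^k\,(\theta_1w,\ wp^r/\theta_0;p)_k}.
\end{equation}
With \eqref{xieta} these coefficients are
\begin{equation}\label{Omega}
\Omega_{r,k}=
\begin{cases}
x^{2r}\dfrac{(b/u;p)_r\,(x^2;p)_k}{(-aw;p)_k\,(bw;p)_{r+k}},&\ep=0,\\[12pt]
x^{2J}\dfrac{(b/u;p)_J\,(-a/u;p)_{J-r}}{(bw;p)_J\,(-aw;p)_{J-r}}\,
\dfrac{(x^2;p)_k}{\prod_{i=0}^{k-1}(wp^i-b)(wp^{r+i}+a)},&\ep=1 .
\end{cases}
\end{equation}

It remains to expand $z^{l_O}$ by \eqref{Gamma}, apply \eqref{KE}, and return to monomials by \eqref{Gamma} and \eqref{psi}. We put $r=|j_O|+i$ and use
\[
\qb{\ell}{r}{p}\qb{r}{|j_O|}{p}=q^{-|j_O|\delta_O}\qb{\ell}{|j_O|}{q}\qb{\delta_O}{i}{p}.
\]
Restoring $O_+$ by \eqref{rot}, we arrive at the main result.

\begin{theorem}\label{mainthm}
Let $K$ be of type 1, with any $n$, $J$, $a$, $b$. The element $K_J(x)_j^l$ vanishes unless $j_c\le l_c$ for $c\in O\cup M$ and
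\[
j_{s_\nu}+j_{f_\nu}=l_{s_\nu}+l_{f_\nu}+[\nu=1]\,\delta_O+[\nu=N]\,\delta_M\qquad(1\le\nu\le N).
\]
Under these conditions,
\begin{equation}\label{main}
\begin{aligned}
K_J(x)_j^l={}&(b/u)^{|l_{O_+}|}(bw)^{-|j_{O_+}|}\,q^{-|j_O|\delta_O}\,W_O(j|l)\;\ep^{\delta_M}W_M(j|l)\\
&\times\sum_{i=0}^{\delta_O}(-1)^ip^{\binom i2}\qb{\delta_O}{i}{p}
\sum_{k_1\ge\dots\ge k_N\ge k_{N+1}=0}\Omega_{|j_O|+i,\,k_1}\prod_{\nu=1}^NG_\nu(k_\nu,k_{\nu+1}).
\end{aligned}
\end{equation}
The notation is that of \eqref{uw}, \eqref{W}, \eqref{xieta}, \eqref{G} and \eqref{Omega}. The set $O$ is ordered with $O_+$ first. In $G_1$ the indices $l_{s_1}$ and $j_{s_1}$ are replaced by $l_{s_1}+\delta_O-i$ and $j_{s_1}-i$.
\end{theorem}

All sums in \eqref{main} are finite, and there are at most $2N+1\le n+1$ of them, independently of $J$. The sum over $k_1,\dots,k_N$ is a matrix product in an auxiliary space with basis labelled by $\mathbb Z_{\ge0}$. Each pair of colours contributes one matrix $G_\nu$, and the spectral parameter enters this product only through the boundary vector $\Omega$.

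For $n=2$ only the sums over $k_1$ and $g$ remain. By Proposition \ref{uniq} the result is the $K$-matrix of \cite{ML}, whose parameters $\nu,t$ are related to ours by $a=q^{1/2}\nu$ and $ab=t^{-2}$.

\section{Special solutions of the reflection equation}

We turn to types 2 and 3. For type 3 we extend $\varphi$ by $\varphi(c)=\varphi(s)$ for $c\in O_-$. For each sink $k$, all factors in \eqref{fus} conserve the number of particles with colours in $\{k\}\cup\varphi^{-1}(k)$. So $K_J(x)_j^l$ contains the factor
\[
\Delta(j|l)=\prod_{k\in S}\Big[\,j_k-l_k=\sum_{\varphi(c)=k}(l_c-j_c)\Big].
\]
Now merge the interval $S$ into a single colour $f$. The merging map intertwines $\m$, $K$ and $\Pi$ with their versions for fewer colours. Hence it also intertwines $\iota$ and $K_J$. Given $l$, the factor $\Delta$ determines $j$ from its merged image. Therefore $K_J(x)_j^l$ equals $\Delta(j|l)$ times the element of the merged matrix.

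For type 3 the merged matrix is of type 1, with
\[
b=0,\quad N=1,\quad s_1=s,\quad f_1=f,\quad M=U\setminus\{s\},\quad\ep=1,\quad O_+=\emptyset .
\]
So $K_J(x)_j^l$ is $\Delta(j|l)$ times \eqref{main} with these data and $l_f=|l_S|$, $j_f=|j_S|$.

For type 2 the merged matrix is the restriction of type 1, with $a=0$, $N=1$, $M=\emptyset$ and $\ep=0$, to the closed set of all colours except $s_1$. We may therefore sum over $j_{s_1}$ and $j_{f_1}$. This removes all terms with $k\geq1$ from \eqref{KE}, because they contain the factor $z_f-z_s$. The sum over $i$ in \eqref{main} is then the $q$-Vandermonde sum \eqref{vand}, and
\begin{equation}\label{type2}
K_J(x)_j^l=\Delta(j|l)\,(b/u)^{|l_{O_+}|}(bw)^{-|j_{O_+}|}\,q^{-|j_O|\delta_O}W_O(j|l)\,
x^{2|j_O|}\frac{(b/u;p)_{|j_O|}\,(x^2;p)_{\delta_O}}{(bw;p)_{|l_O|}} .
\end{equation}
For a single sink these are the triangular solutions of \cite{KM} and their cyclic rotations.

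Mirror images are obtained by reversing the colours and inverting $x$ and $q$. Combining this with Theorem \ref{class} and Proposition \ref{uniq}, we have a complete list. \emph{If a family $(K_J)_{J\ge1}$ solves \eqref{REIJ} and $K_1$ is Markovian, then up to scalar factors and the mirror map it is given by \eqref{main}, by \eqref{type2}, or by the above specialization of \eqref{main} for type 3.}

Positivity follows from fusion, as anticipated in \cite{ML}. Let $0<q<1$, $a\ge0$ and $0\le b<1$. For all three types the entries of $K(x)$ are nonnegative when $x>0$ and $b\le x\le1$. The entries of $\R(\zeta)$ are nonnegative when $0\le\zeta\le1$, and so are those of $\iota$ and $\Pi$. By \eqref{fus}, $K_J(x)$ is a matrix of transition probabilities whenever $x>0$ and
\[
bq^{(1-J)/2}\le x\le q^{(J-1)/2}.
\]

\section{Complex weights}

In this section $q>1$. For complex $J$ we label monomials by $(l_2,\dots,l_n)\in\mathbb Z_{\ge0}^{n-1}$, put $l_1=J-\sum_{c>1}l_c$, and work in $\ell^1(\mathbb Z_{\ge0}^{n-1})$. The $R$-matrix is defined by \eqref{Rfused}. The operator $z_cD_d$ is a shift with the weight
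\[
q^{J-\sum_{e\ge d}l_e}-q^{J-\sum_{e>d}l_e},
\]
so every $L[A]$ is bounded. Let $X$ satisfy \eqref{const}, and let $F_J(v)$ be the first factor on the right of \eqref{Qeq}. For small $|v|$ the product
\[
Q_J(v)=F_J(v)^{-1}F_J(v/q)^{-1}F_J(v/q^2)^{-1}\cdots
\]
converges in norm and solves \eqref{Qeq}. It is invertible and analytic in $v$.

\begin{theorem}\label{complex}
Let $\operatorname{Re}I<0$ and $\operatorname{Re}J<0$. Suppose that $|x/y|$ and $|xy|$ lie strictly between $q^{\operatorname{Re}(I+J)/2}$ and $q^{-|\operatorname{Re}(I-J)|/2}$. Put
\[
K_J(x)=Q_J\big(tq^{(J-1)/2}/x\big)\,Q_J\big(tq^{(J-1)/2}x\big)^{-1},
\]
and define $K_I$ in the same way. For all sufficiently small $|t|$, \eqref{REIJ} holds as an identity of bounded operators on $\ell^1$.
\end{theorem}
\begin{proof}
We first bound the $R$-matrices. The weights $W(j|l)$ are nonnegative, and their sum over $|j|=g$ is the $q$-binomial coefficient of $|l|$ and $g$. Passing to the base $p<1$, we get
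\[
\sum_j|\Phi(j|l;\lambda,\mu)|=\sum_{g=0}^{|l|}|\lambda|^{g-|l|}\qb{|l|}{g}{p}
\left|\frac{(1/\lambda;p)_g\,(\lambda/\mu;p)_{|l|-g}}{(1/\mu;p)_{|l|}}\right| .
\]
This is bounded uniformly in $l$ if $|\lambda|>1$ and $|\mu|>1$. By our assumptions, these inequalities hold for both functions $\Phi$ in \eqref{Rfused}, for all four $R$-matrices in \eqref{REIJ}. So both sides of \eqref{REIJ} are bounded and analytic in $t$ near $0$.

It remains to compare their Taylor coefficients. The coefficient of $t^m$ in $K_J$ is a polynomial of degree at most $m$ in the operators $L[X^k]$. It changes $\sum_{c>1}l_c$ by at most $m$, and the $R$-matrices conserve the total number of particles of colours $2,\dots,n$. So each matrix element of the coefficient of $t^m$ in \eqref{REIJ} is a finite sum, rational in $q^{I/2}$, $q^{J/2}$, $x$ and $y$. For all large positive integers $I,J$ the two sides agree, by Theorem \ref{Qthm} applied to $tX$. Hence they agree identically.
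\end{proof}

The theorem covers type 1 with $O_+=\emptyset$. There $X=K(0)/b$ and $K(0)$ depends only on $ab$, so we can take $t=1/b$. This includes the general non-triangular solution for $n=2$. Thus, contrary to the expectation in \cite{ML}, the operator form of the reflection equation does hold with two complex weights. For $n=2$ it complements the equation for pairings proved in \cite{GK}.

\section{Conclusion}

We have classified the Markovian boundary matrices of the stochastic $U_q(\widehat{sl_n})$ model in the fundamental representation and computed their unique extensions to all symmetric tensor representations. In the generic case the answer is the matrix product \eqref{main}. In the absorbing case it is the single product \eqref{type2}.

Several questions remain. Positivity is used in the proof of Theorem \ref{class}, and we have not classified the solutions which are not Markovian. Proposition \ref{uniq} still applies to the stochastic ones, and Theorem \ref{Qthm} to those of the form \eqref{bax}. Theorem \ref{complex} is restricted to Baxterized solutions and small $t$. We also do not know whether the double sum for $n=2$ reduces to a single sum, a question raised in \cite{ML}.

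\appendix
\section{$q$-series}

We use the notation
\[
(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i),\quad (a_1,\dots,a_m;q)_k=\prod_{i=1}^m(a_i;q)_k,\quad
\qb mkq=\frac{(q;q)_m}{(q;q)_k(q;q)_{m-k}} .
\]
The binomial coefficient is zero unless $0\le k\le m$. The following identities are standard \cite{GR}. The $q$-binomial theorem has the forms
\begin{gather}
(t;q)_m=\sum_k(-t)^kq^{\binom k2}\qb mkq,\label{qbin}\\
\frac{(A+B)^m}{(q;q)_m}=\sum_{k=0}^m\frac{B^{k}A^{m-k}}{(q;q)_k(q;q)_{m-k}}\qquad\text{if }AB=qBA .\label{nc}
\end{gather}
The $q$-binomial inversion is
\begin{equation}\label{inv}
b_r=\sum_i(-1)^{r-i}p^{\binom{r-i}2}\qb rip a_i\quad\Longleftrightarrow\quad a_\ell=\sum_r\qb{\ell}{r}{p}b_r .
\end{equation}
The $q$-Vandermonde sum is
\begin{equation}\label{vand}
\sum_i(-1)^ip^{\binom i2}\qb{\delta}{i}{p}\Big(\frac CA\Big)^i\frac{(A;p)_i}{(C;p)_i}=\frac{(C/A;p)_\delta}{(C;p)_\delta}.
\end{equation}
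The $q$-Saalsch\"utz sum, valid for $CD=ABp^{1-k}$, is
\begin{equation}\label{saal}
\sum_{i=0}^k\frac{(p^{-k},A,B;p)_i}{(p,C,D;p)_i}\,p^i=B^k\frac{(C/B,D/B;p)_k}{(C,D;p)_k}.
\end{equation}

\section{Examples}

Take type 1 with $n=3$, $O_-=\{1\}$, $s_1=2$, $f_1=3$ and $J=2$, so that $w=qu$. Put
\[
\kappa=\frac{1-x^2}{(1+aw)(1-bw)(1-bu)} .
\]
Formula \eqref{main} gives, for instance,
\begin{align*}
K_2(x)_{110}^{200}&=(1+q)\,a\,x^2(u-b)\,\kappa,&
K_2(x)_{101}^{110}&=w(u-b)\,\kappa,\\
K_2(x)_{002}^{020}&=\frac{1-u^2}{1+au}\,\kappa,&
K_2(x)_{011}^{020}&=(1+q)\,\frac{u\big((1-ab)u+a-b\big)}{1+au}\,\kappa .
\end{align*}
These agree with the direct evaluation of $\Pi K(u)\R(x^2)K(w)\iota$.

\end{document}
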